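\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\what}{\widehat}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Finite groups and the product replacement graph]{Finite groups, Nielsen equivalence and the \\ product replacement graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and let $d(G)$ be the least size of a generating set. The product replacement graph $\Gamma_k(G)$ has the generating $k$-tuples of $G$ as vertices, and its edges are given by Nielsen moves. Wiegold conjectured that $\Gamma_k(G)$ is connected for all $k \geqs 3$ when $G$ is simple, and Pak asked whether it is connected for every finite group once $k>d(G)$. The classical sufficient condition is $k \geqs d(G)+\log_2|G|$, and for the alternating group $A_n$ the known bound is linear in $n$.

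We prove both statements up to an additive error. The graph $\Gamma_k(A_n)$ is connected for $k \geqs 15\log_2 n+1$. For an arbitrary permutation group $G$ of degree $n$, the condition $k \geqs d(G)+15\log_2 n+4$ suffices. The error term is bounded when the composition factors of $G$ have bounded rank, and it is $O((\log|G|)^{8/9})$ for every finite group. The exact statements of Wiegold and Pak remain open.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Let $G$ be a finite group and let $(x_1,\ldots,x_k)$ be a tuple of elements generating $G$. A \emph{Nielsen move} replaces one entry $x_i$ by $x_ix_j^{\pm1}$ or $x_j^{\pm1}x_i$, where $j \ne i$. The \emph{product replacement graph} $\Gamma_k(G)$ has the generating $k$-tuples as its vertices, two tuples being adjacent when they differ by a Nielsen move. We call two tuples \emph{equivalent} if they lie in the same component.

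The connectivity of this graph has been studied for two reasons. First, if $\Gamma_k(G)$ is connected, then the automorphism group of the free group $F_k$ permutes the epimorphisms $F_k \to G$ transitively. Second, the standard algorithm for producing random elements of $G$, due to Celler et al.\ \cite{CLMNO}, is a random walk on $\Gamma_k(G)$. The two main open problems are the following, where $d(G)$ is the least size of a generating set of $G$ (see the surveys \cite{Lub,Pak}).
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(W)] \emph{Wiegold's conjecture.} If $G$ is a finite simple group, then $\Gamma_k(G)$ is connected for all $k \geqs 3$.
\item[(P)] \emph{Pak's question.} Is $\Gamma_k(G)$ connected for every finite group $G$ and all $k>d(G)$?
\end{itemize}

Dunwoody \cite{Dun} gave a positive answer to (P) for soluble groups. Conjecture (W) was proved for ${\rm L}_2(p)$ by Gilman \cite{Gil}, and for ${\rm L}_2(2^f)$ and the Suzuki groups by Evans \cite{Ev}. Garion \cite{Gar} handled all the groups ${\rm L}_2(q)$ for $k \geqs 4$. Avni and Garion \cite{AG} showed that for simple groups of Lie type it is enough to take $k$ large in terms of the rank.

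For other groups, the known results rest on the largest size $\bar{d}(G)$ of a generating set from which no element can be omitted. The graph $\Gamma_k(G)$ is connected whenever
\begin{equation}\label{e:old}
k \geqs d(G)+\bar{d}(G)
\end{equation}
(see \cite{DSC,Pak}), and so whenever $k \geqs d(G)+\log_2|G|$. If $G$ is non-abelian and simple, then $k>\bar{d}(G)$ is enough, by Lemma \ref{l:red} below. Whiston \cite{Wh} proved that $\bar{d}(A_n)=n-2$. The resulting condition $k \geqs n-1$ is, to our knowledge, the best one previously available for alternating groups of large degree.

\vspace{3mm}

We do not prove (W) or answer (P) in full. What we prove is that both statements hold up to a small additive error. For alternating groups, the linear bound becomes a logarithmic one.

\begin{theorem}\label{t:simple}
Let $T$ be a non-abelian simple subgroup of $S_n$. Then $\Gamma_k(T)$ is connected for all
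\[
k \geqs 15\log_2 n+1.
\]
In particular, this holds for $T=A_n$ with $n \geqs 5$.
\end{theorem}

\begin{remk}\label{r:simple}
Two points about Theorem \ref{t:simple} should be noted.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] The alternating groups are the case of interest. For groups of Lie type over large fields, better bounds follow from \cite{AG} and from Harper's estimate for $\bar{d}(T)$ in \cite{Har}.
\item[(b)] The proof works by counting orbits, and this alone cannot give a bound of order $o(\log n)$. Indeed, a regular elementary abelian $2$-group of degree $n$ has no transitive subgroup with fewer than $\log_2 n$ generators.
\end{itemize}
\end{remk}

The same error term is valid for arbitrary finite groups, however long their composition series may be.

\begin{theorem}\label{t:perm}
Let $G$ be a finite group and let $n$ be a positive integer such that every non-abelian composition factor of $G$ embeds in $S_n$. Then $\Gamma_k(G)$ is connected for all
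\[
k \geqs d(G)+15\log_2 n+4.
\]
In particular, this holds for every subgroup $G$ of $S_n$.
\end{theorem}

\begin{remk}\label{r:perm}
Here are some comments on Theorem \ref{t:perm}.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] For $G=S_n$ the theorem requires $k \geqs 15\log_2 n+6$, whereas \eqref{e:old} requires $k \geqs n+1$.
\item[(b)] For each fixed $k \geqs 6$, the components of the graphs $\Gamma_k(G)$ form a family of expanders. This follows from work of Lubotzky and Pak \cite{LuP} and property (T) for ${\rm Aut}(F_k)$ \cite{KKN}. In the range of Theorem \ref{t:perm} there is only one component, so the lazy random walk converges to the uniform distribution on all generating $k$-tuples.
\end{itemize}
\end{remk}

Our third result answers (P), up to an additive constant, for groups whose composition factors have bounded rank.

\begin{theorem}\label{t:rank}
For each positive integer $r$ there is a constant $c(r)$ with the following property. If no composition factor of the finite group $G$ is an alternating group of degree greater than $r$ or a group of Lie type of rank greater than $r$, then $\Gamma_k(G)$ is connected for all $k \geqs d(G)+c(r)$.
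\end{theorem}

\begin{remk}\label{r:rank}
The theorem of Avni and Garion is the special case in which $G$ is simple. As in \cite{AG}, the proof uses a theorem of Larsen and Pink, and it does not give an explicit value for $c(r)$.
\end{remk}

Finally, the term $\log_2|G|$ in the classical bound can be reduced by a power.

\begin{theorem}\label{t:all}
There is an absolute constant $C$ such that $\Gamma_k(G)$ is connected for every nontrivial finite group $G$ and all
\[
k \geqs d(G)+C(\log_2|G|)^{8/9}.
\]
\end{theorem}

Our treatment of groups of Lie type draws on the method that Burness and Harper \cite{BH} use to study uniform domination, which builds on work of Guralnick and Kantor \cite{GK}. They express generation in terms of fixed points and bases for the actions on cosets of maximal subgroups. They then make a random choice and add up the probabilities of landing in each maximal overgroup. We use similar sums in Section \ref{s:lie}, but throughout the paper we may only choose elements that can be reached by Nielsen moves, so fixed point ratios are not available. In their place we use the random subproducts of Babai et al.\ \cite{BCFLS}, which land in any given proper subgroup with probability at most $\frac{1}{2}$.

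This weak estimate is enough to merge orbits quickly (Section \ref{s:perm}) and to exhaust a base (Section \ref{ss:bases}). It cannot deal with subfield and diagonal subgroups in a bounded number of steps. For these, we multiply one carefully chosen entry by a uniformly random element of a subgroup generated by the others (Propositions \ref{p:rank} and \ref{p:diag}). Several of the results we quote depend on the classification of finite simple groups.

\vspace{3mm}

\noindent\textbf{Notation.} We put $[t]=\{1,\ldots,t\}$. The rank of a group of Lie type is the rank of the corresponding algebraic group. All implied constants are absolute.

\section{Methods}\label{s:methods}

This section sets up the invariant $\tau(T)$ of a simple group $T$, which controls all our bounds, and the random process used to estimate it.

\subsection{Nielsen equivalence}

Two facts will be used repeatedly.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
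\item[(N1)] An entry $x_i$ can be replaced by $x_iw$, for any $w$ in the subgroup generated by the other entries. If the other entries generate $G$, then $x_i$ can be replaced by any element of $G$.
\item[(N2)] The entries can be reordered at the cost of inverting some of them. This follows from the moves $(a,b) \to (ab,b) \to (ab,a^{-1}) \to (b,a^{-1})$.
\end{itemize}

A generating tuple is \emph{redundant} if it still generates after some entry is deleted. The next lemma is the argument of Gilman \cite{Gil} and Evans \cite{Ev}. It relies on the theorem of Breuer, Guralnick and Kantor \cite[Theorem 1.2]{BGK} that a non-abelian finite simple group $T$ has spread at least two: for any nontrivial $a,b \in T$, there exists $z \in T$ with $T=\la a,z\ra=\la b,z\ra$.

\begin{lem}\label{l:red}
If $T$ is a non-abelian finite simple group and $k \geqs 3$, then all redundant generating $k$-tuples of $T$ are equivalent.
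\end{lem}

\begin{proof}
Fix generators $g_1,g_2$ of $T$ and let $(x_1,\ldots,x_k)$ be redundant. By (N2), we may assume that $T=\la x_1,\ldots,x_{k-1}\ra$. As $T$ is not cyclic, $x_i \ne 1$ for some $i$ with $2 \leqs i \leqs k-1$. Choose $z$ with $T=\la x_i,z\ra=\la g_1,z\ra$. By (N1), we can replace $x_k$ by $z$, then $x_1$ by $g_1$, then $x_2$ by $g_2$, and finally all the other entries by $1$.
\end{proof}

\subsection{Minimal normal subgroups}\label{ss:min}

Let $N$ be a minimal normal subgroup of a finite group $G$. An \emph{$N$-tuple} is a generating tuple for $G$ of the form
\[
(u_1,\ldots,u_d,y_1,\ldots,y_t), \qquad y_1,\ldots,y_t \in N,
\]
where $d=0$ is allowed. We write $H=\la u_1,\ldots,u_d\ra$, so that $G=HN$. For $I \subseteq [t]$, put
\[
N_I = \la H, y_i \,:\, i \in I\ra \cap N.
\]
The subgroup $W$ generated by $H \cap N$ and the $H$-conjugates of the $y_i$ with $i \in I$ is normalised by $H$. Hence $N_I=HW \cap N=W$, that is,
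\begin{equation}\label{e:NI}
N_I = \la H \cap N, \, y_i^h \,:\, i \in I, \, h \in H \ra.
\end{equation}
In particular, $N_I$ is $H$-invariant, and $N_{[t]}=N$.

Now assume that $N=T_1 \times \cdots \times T_m$ is non-abelian, where the $T_i$ are simple, and note that $H$ permutes the factors transitively. Write $T=T_1$, let $\pi \colon N \to T$ be the projection, and set $P_I=\pi(N_I)$. For a subgroup $M$ of $T$, define
\[
\what{M} = \{y \in N \,:\, \mbox{$\pi(y^h) \in M$ for all $h \in H$}\}.
\]
This is an $H$-invariant subgroup of $N$, and $P_I \leqs M$ if and only if $N_I \leqs \what{M}$.

\begin{lem}\label{l:out}
If $P_I \leqs M<T$, then $y_i \not\in \what{M}$ for some $i \in [t] \setminus I$.
\end{lem}

\begin{proof}
Otherwise \eqref{e:NI} gives $N=N_{[t]} \leqs \what{M}$, and so $T=\pi(N) \leqs M$.
\end{proof}

\begin{defn}\label{d:tau}
For a non-abelian finite simple group $T$, let $\tau(T)$ be the least integer $\tau$ with the following property. Whenever $N$ is a minimal normal subgroup of a finite group and $N$ is a direct power of $T$, every $N$-tuple with $t \geqs \tau$ is equivalent to an $N$-tuple that has the same entries $u_1,\ldots,u_d$ and satisfies $P_I=T$ for some $I$ with $|I| \leqs \tau$.
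\end{defn}

Proposition \ref{p:deg} will show that such an integer exists.

\subsection{Random subproducts}

We keep the notation of Section \ref{ss:min}, with $N$ non-abelian. Consider the random process which, at step $j=1,2,\ldots,t$, replaces $y_j$ by
\[
z_j = y_j\,y_{j+1}^{\varepsilon_{j,j+1}} \cdots y_t^{\varepsilon_{j,t}},
\]
where the exponents are independent and uniformly distributed in $\{0,1\}$. By (N1), each step produces an equivalent $N$-tuple. Let $P_j$ be the subgroup $P_{[j]}$ after step $j$, and let $P_0=\pi(H \cap N)$. Later steps do not change $P_j$, and $P_0 \leqs P_1 \leqs \cdots$.

The following lemma adapts the basic property of random subproducts in \cite{BCFLS}.

\begin{lem}\label{l:half}
Fix the outcome of the first $j$ steps, where $j<t$, and let $M$ be a proper subgroup of $T$. Then $\Prob(P_{j+1} \leqs M) \leqs \frac{1}{2}$.
\end{lem}

\begin{proof}
We may assume that $P_j \leqs M$, and it suffices to show that $\Prob(z_{j+1} \in \what{M}) \leqs \frac{1}{2}$. By Lemma \ref{l:out}, there is a largest index $i>j$ with $y_i \not\in \what{M}$. If $i=j+1$, then $z_{j+1}$ never lies in $\what{M}$. Otherwise, fix all the exponents except the exponent $\varepsilon$ of $y_i$, and write $z_{j+1}=vy_i^{\varepsilon}v'$ with $v' \in \what{M}$. The elements $v$ and $vy_i$ cannot both lie in $\what{M}$, so $z_{j+1} \in \what{M}$ for at most one value of $\varepsilon$.
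\end{proof}

\section{Permutation groups}\label{s:perm}

Here we bound $\tau(T)$ in terms of the degree of a permutation representation of $T$. The first step is to recognise generation from the orbits on a set of polynomial size.

\begin{lem}\label{l:six}
Let $T$ be a non-abelian simple primitive permutation group on a finite set $\Omega$. If a subgroup $P \leqs T$ has the same orbits as $T$ on $\Omega^6$, then $P=T$.
\end{lem}

\begin{proof}
The two groups have the same orbits on $\Omega^2$, so $P$ is primitive. Let $P^{(6)}$ be the largest subgroup of ${\rm Sym}(\Omega)$ with the same orbits as $P$ on $\Omega^6$, and note that $T \leqs P^{(6)}$. By a theorem of Praeger and Saxl \cite{PS}, a finite primitive group $P$ has the same socle as $P^{(6)}$. Thus the socle of $P$ is a nontrivial normal subgroup of $T$, and $P=T$.
\end{proof}

For the natural action of $A_n$ with $n \geqs 8$, this lemma is just the fact that a $6$-transitive group of degree $n$ contains $A_n$. The orbit count in the next proof also goes back to \cite{BCFLS}.

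\begin{prop}\label{p:deg}
If $T$ is a non-abelian simple subgroup of $S_n$, then $\tau(T) \leqs 15\log_2 n$.
\end{prop}

\begin{proof}
By passing to a nontrivial orbit and then to a maximal system of blocks, we obtain a faithful primitive action of $T$ on a set $\Omega$ with $|\Omega| \leqs n$. Put
\[
\tau = \left\lceil \frac{6\log_2 n}{\log_2(4/3)} \right\rceil.
\]
Since $6/\log_2(4/3)<14.5$ and $n \geqs 5$, we have $\tau \leqs 15\log_2 n$. Take an $N$-tuple with $t \geqs \tau$ and run the random process. Let $c_j$ be the number of orbits of $P_j$ on $\Omega^6$ minus the number of orbits of $T$, so $0 \leqs c_j<n^6$.

Fix the outcome of the first $j$ steps, where $j<\tau$. At least $c_j$ of the orbits of $P_j$ are not orbits of $T$. The setwise stabiliser of such an orbit $O$ is a proper subgroup of $T$. By Lemma \ref{l:half}, with probability at least $\frac{1}{2}$ the set $O$ is properly contained in an orbit of $P_{j+1}$. If this happens for $s$ of the orbits of $P_j$, then the total number of orbits falls by at least $s/2$. So the conditional expectation of $c_{j+1}$ is at most $c_j-c_j/4$, and therefore
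\[
\Exp(c_\tau) < (3/4)^{\tau}n^6 \leqs 1.
\]
Thus $c_\tau=0$ for some outcome, and then $P_\tau=T$ by Lemma \ref{l:six}.
\end{proof}

We will also need the following standard fact.

\begin{lem}\label{l:section}
Every non-abelian composition factor $T$ of a subgroup of $S_n$ embeds in $S_n$.
\end{lem}

\begin{proof}
Choose $X \leqs S_n$ minimal subject to having a normal subgroup $Y$ with $X/Y \cong T$. Suppose that $X$ fixes every orbit of $Y$. Then $X=YX_\omega$ for each point $\omega$, so $X=X_\omega$ by minimality, which forces $X=1$. Hence $T$ acts nontrivially, and therefore faithfully, on the set of orbits of $Y$.
\end{proof}

\section{Groups of Lie type}\label{s:lie}

Proposition \ref{p:deg} is of little use for groups of Lie type over large fields. We give two further bounds for these groups.

\subsection{Bases}\label{ss:bases}

Let $T$ act faithfully on a set $\Omega$. A sequence of points $(\omega_1,\ldots,\omega_s)$ is \emph{irredundant} if
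\[
T > T_{\omega_1} > T_{\omega_1,\omega_2} > \cdots > T_{\omega_1,\ldots,\omega_s}.
\]
Each such sequence extends to an irredundant base. Let $\iota(T)$ be the greatest length of an irredundant base in any faithful primitive action of $T$, and let $\mu(T)$ be the number of conjugacy classes of maximal subgroups of $T$. Irredundant bases are used in a similar way in \cite{Har}.

\begin{prop}\label{p:base}
If $T$ is a non-abelian finite simple group, then
\[
\tau(T) \leqs 3(\iota(T)+\log_2\mu(T))+1.
\]
\end{prop}

\begin{proof}
Put $\tau=\lfloor 3(\iota(T)+\log_2\mu(T))\rfloor+1$ and run the random process on an $N$-tuple with $t \geqs \tau$. Fix a maximal subgroup $M$ of $T$. Let $F_j$ be the set of fixed points of $P_j$ on $T/M$, so $F_0 \supseteq F_1 \supseteq \cdots$. Let $D_j$ be the number of $i \in [j]$ with $F_i \ne F_{i-1}$.

We claim that $D_j \leqs \iota(T)$. Let $j_1<\cdots<j_s$ be the steps counted by $D_j$, and choose $\omega_i \in F_{j_i-1} \setminus F_{j_i}$. Then $P_{j_i}$ fixes $\omega_{i+1},\ldots,\omega_s$ and moves $\omega_i$. So $(\omega_s,\ldots,\omega_1)$ is irredundant, and the claim follows.

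Put $X_j=2^{-D_j}$ if $F_j$ is non-empty, and $X_j=0$ otherwise. Fix the outcome of the first $j$ steps. If $F_j$ contains a point $\omega$, then Lemma \ref{l:half}, applied to $T_\omega$, shows that $F_{j+1} \ne F_j$ with probability at least $\frac{1}{2}$. Hence the conditional expectation of $X_{j+1}$ is at most $\frac{3}{4}X_j$, and
\[
\Prob(F_\tau \ne \emptyset) \leqs 2^{\iota(T)}\Exp(X_\tau) \leqs 2^{\iota(T)}(3/4)^{\tau}.
\]
If $P_\tau \ne T$, then $F_\tau$ is non-empty for some $M$. Summing over the conjugacy classes of maximal subgroups, and using $(3/4)^3<\frac{1}{2}$, we get
\[
\Prob(P_\tau \ne T) \leqs \mu(T)\,2^{\iota(T)}(3/4)^{\tau}<1. \qedhere
\]
\end{proof}

\begin{cor}\label{c:all}
For every non-abelian finite simple group $T$, we have $\tau(T)=O((\log|T|)^{8/9})$.
\end{cor}

\begin{proof}
For alternating and sporadic groups, this follows from Proposition \ref{p:deg}. Suppose that $T$ is of Lie type of rank $r$ over $\mathbb{F}_q$, so $r^2\log q=O(\log|T|)$. Since $T$ has a proper parabolic subgroup of index $q^{O(r)}$, Proposition \ref{p:deg} gives $\tau(T)=O(r\log q)$.

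Gill and Liebeck \cite[Theorem 1]{GL} prove that $\iota(T)=O(r^8)$. Guralnick, Larsen and Tiep \cite[Theorem 1.3]{GLT} prove that $\mu(T)=O((\log|T|)^3)$. So Proposition \ref{p:base} gives $\tau(T)=O(r^8+\log\log|T|)$. It remains to observe that
\[
\min\{r\log q,\, r^8\} \leqs (r\log q)^{8/9}(r^8)^{1/9} = (r^2\log q)^{8/9}. \qedhere
\]
\end{proof}

\subsection{Bounded rank}

To remove the dependence on the field, we use the following known facts.

\begin{thm}\label{t:LP}
For each irreducible root system $\Phi$ there is a positive integer $D$ with the following property. For every prime $p$, the adjoint simple algebraic group $\bar{G}$ of type $\Phi$ over $\bar{\mathbb{F}}_p$ has a rational module $V$ with $\dim V \leqs D$ such that the following hold.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] If $L<\bar{G}$ is finite and every $L$-invariant subspace of $V$ is $\bar{G}$-invariant, then $(\bar{G}^{\sigma})' \leqs L \leqs \bar{G}^{\sigma}$ for some Steinberg endomorphism $\sigma$.
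\item[{\rm (ii)}] If $\sigma$ is a Steinberg endomorphism with $|\bar{G}^{\sigma}|>D$, then $(\bar{G}^{\sigma})'=O^{p'}(\bar{G}^{\sigma})$ is simple, and every subspace of $V$ invariant under this group is $\bar{G}$-invariant.
\item[{\rm (iii)}] For $\sigma$ as in {\rm (ii)}, every Steinberg endomorphism that fixes $(\bar{G}^{\sigma})'$ pointwise is a positive power of $\sigma$.
\end{itemize}
\end{thm}

\begin{proof}
Parts (i) and (ii) are due to Larsen and Pink; see \cite[Theorems 0.5 and 0.6, and Section 3]{LP}. For (iii), see \cite[Lemma 2.5.7]{GLS}.
\end{proof}

\begin{prop}\label{p:rank}
If $T$ is a finite simple group of Lie type of rank $r$, then $\tau(T)$ is bounded above by a function of $r$.
\end{prop}

\begin{proof}
Write $T=(\bar{G}^{F})'$, where $F$ is a Steinberg endomorphism, and let $V$ and $D$ be as in Theorem \ref{t:LP}. There are finitely many root systems of rank $r$, so it suffices to bound $\tau(T)$ in terms of $D$. By Proposition \ref{p:deg}, we may assume that $|T|>D$. We will show that $\tau(T) \leqs D^2+D+2$, so take an $N$-tuple with $t \geqs D^2+D+2$.

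\vspace{2mm}

\noindent\emph{Step 1. Reduction to subfield subgroups.}

\vspace{2mm}

By Lemma \ref{l:half}, given any proper subgroup $M$ of $T$, we can carry out step $j+1$ of the process so that $P_{j+1} \not\leqs M$. For $L \leqs T$, let $A(L)$ be the linear span of the image of $L$ in ${\rm End}(V)$.

If $A(P_j) \ne A(T)$, then the elements of $T$ with image in $A(P_j)$ form a proper subgroup, so we can increase $\dim A(P_j)$. After at most $D^2$ steps we have $A(P_j)=A(T)$. Now take $M=P_j$ for at most $D$ further steps, stopping as soon as $|P_j|>D$. We obtain a set $I$ with $|I| \leqs D^2+D$ such that $P=P_I$ satisfies $A(P)=A(T)$ and $|P|>D$.

Every subgroup $L$ with $P \leqs L \leqs T$ has the same invariant subspaces as $T$. By parts (i) and (ii) of Theorem \ref{t:LP}, there is a Steinberg endomorphism $\sigma_L$ with
\[
(\bar{G}^{\sigma_L})' \leqs L \leqs \bar{G}^{\sigma_L}.
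\]
Put $\sigma=\sigma_P$. By part (iii), $\sigma_L=\sigma^{\nu(L)}$ for a positive integer $\nu(L)$. The same result shows that, for each $j \geqs 1$,
\begin{equation}\label{e:div}
L \leqs \bar{G}^{\sigma^j} \iff (\bar{G}^{\sigma_L})' \leqs \bar{G}^{\sigma^j} \iff \mbox{$\nu(L)$ divides $j$.}
\end{equation}
It follows that $\nu(\la L_1,L_2\ra)$ is the least common multiple of $\nu(L_1)$ and $\nu(L_2)$. Put $E=\nu(T)$. By (iii), each of $F$ and $\sigma_T$ is a power of the other, so $F=\sigma^E$. Thus $\nu(L)$ divides $E$, with equality only if $L=T$.

\vspace{2mm}

\noindent\emph{Step 2. Two further entries suffice.}

\vspace{2mm}

For $a \in [t] \setminus I$, put $L_a=P_{[t] \setminus \{a\}}$. Choose $a$ so that $\nu=\nu(L_a)$ is as large as possible, and pick $c \in [t] \setminus I$ with $c \ne a$. Let $\Lambda$ be the set of prime divisors of $E/\nu(P_{I \cup \{c\}})$.

By \eqref{e:NI}, we have $T=\la P_{I \cup \{c\}},L_c\ra$. So $E$ is the least common multiple of $\nu(P_{I \cup \{c\}})$ and $\nu(L_c)$, and every prime in $\Lambda$ divides $\nu(L_c)$. Hence
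\[
|\Lambda| < \nu(L_c) \leqs \nu.
\]
For $\ell \in \Lambda$, put $M_\ell=T \cap \bar{G}^{\sigma^{E/\ell}}$. This is a proper subgroup of $T$, by \eqref{e:div}.

Let $w$ be a uniformly random element of $N_{[t] \setminus \{a\}}$, and replace $y_a$ by $y_aw$, as permitted by (N1). If $P_{I \cup \{a,c\}} \ne T$ for the new tuple, then this subgroup lies in $M_\ell$ for some $\ell \in \Lambda$, and so $y_aw \in \what{M}_\ell$. It is therefore enough to prove that
\begin{equation}\label{e:sub}
\Prob(y_aw \in \what{M}_\ell) \leqs 1/\nu
\end{equation}
for each $\ell \in \Lambda$.

If $L_a \leqs M_\ell$, then $w \in \what{M}_\ell$, while $y_a \not\in \what{M}_\ell$ by Lemma \ref{l:out}. In this case the probability is zero.

Suppose instead that $L_a \not\leqs M_\ell$. By \eqref{e:div}, the simple subgroup $U=(\bar{G}^{\sigma^{\nu}})'$ of $L_a$ is not contained in $M_\ell$. Since $\pi(w)$ is uniformly distributed in $L_a$, we have
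\[
\Prob(y_aw \in \what{M}_\ell) \leqs \Prob(\pi(y_a)\pi(w) \in M_\ell) \leqs |L_a:L_a \cap M_\ell|^{-1} \leqs |U:U \cap M_\ell|^{-1}.
\]
The centre of a root subgroup of $U$ is an elementary abelian $p$-group of rank at least $\nu/2$. On the other hand, an elementary abelian $p$-subgroup of $S_n$ has rank at most $n/2$. So every proper subgroup of $U$ has index at least $\nu$, and \eqref{e:sub} follows.
\end{proof}

\section{Chief factors}\label{s:chief}

We now pass from simple groups to arbitrary finite groups. When $P_I=T$, the group $N_I$ projects onto every simple factor of $N$, but it may still be a product of diagonal subgroups. The next result shows that two further entries deal with this, however many factors $N$ has.

\begin{prop}\label{p:diag}
Let $N=T_1 \times \cdots \times T_m$ be a non-abelian minimal normal subgroup of $G$. Suppose that an $N$-tuple satisfies $P_I=T$, where $|I| \leqs t-2$. Then it is equivalent to an $N$-tuple that has the same entries $u_1,\ldots,u_d$ and satisfies $N_J=N$ for some $J$ with $|J|=|I|+2$.
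\end{prop}

\begin{proof}
Let $J \supseteq I$. Since $H$ is transitive on the factors, $N_J$ projects onto each $T_i$. By Scott's lemma \cite[p.~328]{Sc}, there is a partition $\mathcal{P}_J$ of $[m]$ such that $N_J$ is a direct product of full diagonal subgroups, one for each part. This partition is $H$-invariant, so its parts have equal size, and $N_J=N$ if and only if they are singletons. Let $b(J)$ be the number of parts.

Suppose that $i \ne j$ lie in the same part of $\mathcal{P}_I$. The projection of $N_I$ to $T_i \times T_j$ is a full diagonal subgroup. Let $D_{ij}$ be its preimage in $N$, and note that $D_{ij}^h=D_{i^hj^h}$ for all $h \in H$. Put
\[
E_{ij}=\bigcap_{h \in H}D_{ij}^h.
\]
This is a proper $H$-invariant subgroup of $N$ containing $N_I$. By \eqref{e:NI},
\begin{equation}\label{e:part}
\mbox{$i$ and $j$ lie in the same part of $\mathcal{P}_J$} \iff \mbox{$y_l \in E_{ij}$ for all $l \in J \setminus I$.}
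\end{equation}
As $N_{[t]}=N$, no subgroup $E_{ij}$ contains all the entries $y_l$ with $l \not\in I$.

Choose $a \in [t] \setminus I$ so that $b=b([t] \setminus \{a\})$ is as large as possible, and pick $c \in [t] \setminus I$ with $c \ne a$. By \eqref{e:part} and the previous sentence, a part of $\mathcal{P}_{I \cup \{c\}}$ meets each part of $\mathcal{P}_{[t] \setminus \{c\}}$ in at most one point. So the part $B$ of $\mathcal{P}_{I \cup \{c\}}$ containing $1$ satisfies
\[
|B| \leqs b([t] \setminus \{c\}) \leqs b.
\]

Let $w$ be a uniformly random element of $N_{[t] \setminus \{a\}}$, replace $y_a$ by $y_aw$, and put $J=I \cup \{a,c\}$. If $N_J \ne N$ for the new tuple, then \eqref{e:part} gives $y_aw \in E_{1j}$ for some $j \in B \setminus \{1\}$. We now fix $j$ and bound the probability of this event. Write $\mathcal{Q}=\mathcal{P}_{[t] \setminus \{a\}}$.

First assume that $1$ and $j$ lie in the same part of $\mathcal{Q}$. Then $E_{1j}$ contains $N_{[t] \setminus \{a\}}$, so it contains $w$ but not $y_a$. The probability is zero.

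Now assume that they lie in different parts. Form a graph on the $b$ parts of $\mathcal{Q}$ by joining the part containing $1^h$ to the part containing $j^h$, for each $h \in H$. This graph has no loops and no isolated vertices, so it contains a forest with at least $b/2$ edges.

The element $w$ has one component for each part of $\mathcal{Q}$, and these components are independent and uniformly distributed in groups isomorphic to $T$. If $y_aw \in E_{1j}$, then $y_aw \in D_{1^hj^h}$ for every $h \in H$. This condition determines the component of $w$ at either end of the corresponding edge from the component at the other end. Applying this to the edges of the forest, we get
\[
\Prob(y_aw \in E_{1j}) \leqs |T|^{-b/2}.
\]

Summing over $j$ gives $\Prob(N_J \ne N) \leqs (b-1)\,60^{-b/2}<1$, as required.
\end{proof}

\begin{lem}\label{l:clear}
Let $G=\la g_1,\ldots,g_d\ra$, and consider an $N$-tuple with $u_i \in g_iN$ for all $i$. Suppose there is a proper subset $J$ of $[t]$ such that
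\[
G=\la L,y_j \,:\, j \in J\ra
\]
for every subgroup $L$ with $G=LN$. Then the tuple is equivalent to $(g_1,\ldots,g_d,1,\ldots,1)$.
\end{lem}

\begin{proof}
Fix $c \in [t] \setminus J$. As long as each $u_i$ remains in the coset $g_iN$, the entries other than $y_c$ generate $G$. So for $i=1,\ldots,d$ in turn, (N1) allows us to replace $y_c$ by $u_i^{-1}g_i$ and then $u_i$ by $u_iy_c=g_i$. After this the first $d$ entries generate $G$, and all the others can be replaced by $1$.
\end{proof}

For a finite group $G$, let $\tau(G)$ be the maximum of $\tau(T)$ over the non-abelian composition factors $T$ of $G$, with $\tau(G)=0$ if $G$ is soluble. The induction in the next proof, and its abelian case, follow Dunwoody \cite{Dun}.

\begin{thm}\label{t:main}
If $G$ is a finite group and $k \geqs d(G)+\tau(G)+4$, then $\Gamma_k(G)$ is connected.
\end{thm}

\begin{proof}
We use induction on $|G|$, the case $G=1$ being trivial. Put $d=d(G)$ and $t=k-d$, and fix generators $g_1,\ldots,g_d$ of $G$. We will show that every generating $k$-tuple is equivalent to $(g_1,\ldots,g_d,1,\ldots,1)$.

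Let $N$ be a minimal normal subgroup of $G$. Since $d(G/N) \leqs d$ and $\tau(G/N) \leqs \tau(G)$, the graph $\Gamma_k(G/N)$ is connected. Nielsen moves lift from $G/N$ to $G$, so we may start from an $N$-tuple with $u_i \in g_iN$ for all $i$.

Suppose that $N$ is abelian. We can arrange that $y_j \ne 1$ for some $j$: this is automatic if $H \ne G$, and it follows from (N1) if $H=G$. If $G=LN$, then $\la L,y_j\ra \cap N$ is nontrivial and is normalised by both $L$ and $N$. So it equals $N$, and $\la L,y_j\ra=G$. Thus Lemma \ref{l:clear} applies with $J=\{j\}$.

Suppose that $N=T_1 \times \cdots \times T_m$ is non-abelian. By Definition \ref{d:tau} and Proposition \ref{p:diag}, we may assume that $N_I=N$ for some set $I$ with
\[
|I| \leqs \tau(G)+2 \leqs t-2.
\]
Then $H$ and the entries $y_i$ with $i \in I$ generate $G$. Choose distinct $a,c \in [t] \setminus I$. By (N1), we can replace $y_a$ and $y_c$ by a pair of generators for $T_1$. Any subgroup $L$ with $G=LN$ permutes the $T_i$ transitively, so $\la L,y_a,y_c\ra=G$. Since $t \geqs 4$, Lemma \ref{l:clear} applies with $J=\{a,c\}$.
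\end{proof}

\section{Proofs of Theorems \ref{t:simple}--\ref{t:all}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:simple}]
A generating $k$-tuple of $T$ is an $N$-tuple with $G=N=T$, $d=0$ and $t=k$. In this setting $P_I=\la y_i \,:\, i \in I\ra$. Proposition \ref{p:deg} gives $k>\tau(T)$, so every generating $k$-tuple is equivalent to a redundant one. Now apply Lemma \ref{l:red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:perm}]
By Proposition \ref{p:deg} we have $\tau(G) \leqs 15\log_2 n$, so the first assertion follows from Theorem \ref{t:main}. Lemma \ref{l:section} shows that subgroups of $S_n$ satisfy the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rank}]
Each non-abelian composition factor of $G$ is a sporadic group, an alternating group of degree at most $r$, or a group of Lie type of rank at most $r$. By Propositions \ref{p:deg} and \ref{p:rank}, $\tau(G)$ is bounded in terms of $r$. The result follows from Theorem \ref{t:main}.
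\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Since $\log_2|G| \geqs 1$, Corollary \ref{c:all} gives $\tau(G)+4=O((\log_2|G|)^{8/9})$. A final application of Theorem \ref{t:main} completes the proof.
\end{proof}

\end{document}
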